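\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sz}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\smallskip\par}

\title[Smoluchowski's equation]{Smoluchowski's equation: the first correction in the volume fraction for coalescing Brownian spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

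\begin{document}

\begin{abstract}
We consider the model for which Smoluchowski wrote his coagulation equation: spheres in three dimensions diffuse with the Stokes--Einstein coefficient and fuse on contact. For a suspension of small volume fraction $\varphi$, we prove that the mean concentrations differ from the solution of the equation by a term of exact order $\sqrt\varphi$, and we identify this term. The expansion holds on every bounded interval of kinetic time. It is uniform in the size of the container, so it covers the thermodynamic limit. The correction solves the linearized equation, driven by the regular part of a pair correlation function. When radii and diffusivities are constant, we compute its total number in closed form.\medskip

\noindent\textbf{Mathematics Subject Classification (2020)}: 60K35, 82C22, 60J65, 45K05.\medskip

\noindent\textbf{\textit{Keywords}}: Smoluchowski's coagulation equation, Brownian coagulation, rate of convergence, low density expansion.
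\end{abstract}
\maketitle

\section{Introduction}

A particle suspended in a fluid wanders until it meets another one, and the two may then fuse. We study the accuracy of the equation that has described this mechanism since the work of Smoluchowski \cite{Smol}.\medskip

Masses are positive integers throughout. The mechanism can be modelled at three levels.
\begin{itemize}
\item The concentrations $c_t(m)$ of particles of mass $m$ solve
\begin{equation}\label{smol}
\partial_t c_t(m)=\frac12\sum_{m'<m}K(m',m-m')c_t(m')c_t(m-m')-c_t(m)\sum_{m'\ge1}K(m,m')c_t(m').
\end{equation}
\item In the Marcus--Lushnikov process there are initially $N$ particles, without positions, and each pair merges at rate $K(m,m')/N$; see \cite{Aldous}.
\item In the physical model, a particle of mass $m$ is a sphere of radius proportional to $r(m)=m^{1/3}$. It diffuses with a coefficient proportional to $a(m)=m^{-1/3}$, and two spheres merge when they touch. This is the model from which Smoluchowski obtained the kernel
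\begin{equation}\label{kernel}
K(m,m')=4\pi\big(a(m)+a(m')\big)\big(r(m)+r(m')\big).
\end{equation}
\end{itemize}

The passage from the second level to the first is well understood. Norris \cite{Norris99} proved a law of large numbers. Cepeda and Fournier \cite{CF} obtained the rate $N^{-1/2}$, in a Wasserstein-type distance, for a large class of homogeneous-like kernels. For suitable kernels the fluctuations are Gaussian and the error on expectations is of order $1/N$; see Kolokoltsov \cite{Kolo} and Baudelet and Catellier \cite{BC}.\medskip

All these errors disappear as $N\to\infty$. In a macroscopic sample of a suspension, however, $N$ is as large as one likes, while the volume fraction $\varphi$ is a fixed small number. The error of \eqref{smol} then comes from spatial correlations, which the Marcus--Lushnikov process discards. We determine this error.\medskip

In short, let $c^\e_t(m)$ be the mean concentrations of the system of spheres in kinetic units, where $\e=(3\varphi/4\pi)^{1/2}$. We prove that
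\[
c^\e_t=c_t+\e\,c^1_t+O(\e^{1+1/100}),
\]
uniformly in the volume and for $t$ in any bounded interval. Here $c^1$ is the solution of an explicit linear system. Some comments are in order.\medskip

\textit{1.} The correction is not zero, so the error of Smoluchowski's equation has exact order $\sqrt\varphi$. It is much larger than the proportion $O(\varphi)$ of collisions that involve three spheres. The reason is that a sphere depletes its surroundings by an amount which decays like the inverse of the distance. This depletion is cut off only at the screening length, which is $\varphi^{-1/2}$ times the radius.\medskip

\textit{2.} Corrections of this order have long been predicted by non-rigorous methods. See \cite{FD} for static traps, \cite{MR} for Ostwald ripening, and \cite{Lee,WF} for the reactions $A+A\to\emptyset$ and $A+A\to A$. They are the counterpart of the Lee--Huang--Yang term \cite{LHY} for the dilute Bose gas.\medskip

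\textit{3.} The closest rigorous works identify the leading order, in the Boltzmann--Grad limit.
\begin{itemize}
\item[-] Lang and Nguyen \cite{LN} treat spheres whose radius and diffusivity do not depend on the mass, and Sznitman \cite{Szn} treats annihilating spheres.
\item[-] Norris \cite{Norris04} outlines a derivation with Einstein's diffusivity.
\item[-] Hammond and Rezakhanlou \cite{HR1}, Rezakhanlou \cite{Rez} and Yaghouti, Rezakhanlou and Hammond \cite{YRH} treat mass-dependent diffusivities for particles which merge at a finite rate when they are close; see the survey \cite{Hammond}.
\end{itemize}
We know of no earlier proof of a second-order term, even when radii and diffusivities are constant.\medskip

The proof evaluates a Taylor polynomial of the flow of the coagulation-diffusion equation at the empirical measure, with all self-interactions removed. The coefficients of this polynomial have Coulomb singularities. When two spheres touch, the singular part of each coefficient cancels the jump of the preceding one, and what remains is $\e$ times a regular part. As the degree of the polynomial can be taken large, a law of large numbers with any polynomial rate is enough to close the argument.

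Several ingredients are borrowed. Derivatives of the limit flow are the standard tool for weak errors \cite{Kolo,BC}. The pair corrector of Section \ref{S:lln} is in the spirit of \cite{Szn,HR1}. The monotonicity of $a\mapsto a^{3/2}p_{at}$, where $p$ is the heat kernel, is exploited in \cite{HR2,Norris14}. Our centred factorial measures are a version of the $v$-functions of \cite{DP}, and the role of the regular part is the one it has in the pseudopotential method of \cite{LHY}.\medskip

Section \ref{S:not} defines the model and the correction, and Section \ref{S:res} contains the statements. The theorem is proved in Sections \ref{S:apriori}, \ref{S:lln} and \ref{S:exp}. Explicit values are computed in Section \ref{S:expl}. The facts we need about the linearized equation are in Appendix \ref{S:app}.

\section{Notation, Assumptions and Definitions}\label{S:not}

We assume that
\begin{equation}\label{hyp}
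a(m)=m^{-\alpha},\quad r(m)=m^{\beta},\qquad \alpha\ge0,\quad 0\le\beta\le\tfrac13,\quad \tfrac32\alpha+\beta<1,
\end{equation}
and that $K$ is given by \eqref{kernel}. The physical case is $\alpha=\beta=1/3$. The case $\alpha=\beta=0$ gives the constant kernel $K=16\pi$.

\begin{notation}
We write $a,a',r,r'$ for $a(m),a(m'),r(m),r(m')$. Brackets $\la\cdot,\cdot\ra$ denote summation over masses and, when there are positions, integration over positions. We set
\[
(A\phi)(m,m')=\phi(m+m')-\phi(m)-\phi(m').
\]
If $\phi$ also depends on a position, the three terms are evaluated at the same point. The kernel of $P_v=e^{v\Delta}$, on $\R^3$ or on a torus, is $p_v$.
\end{notation}

\subsection{The Smoluchowski equation and its correction}
For a symmetric function $g$ of two masses, define $Q(g)$ by $\la Q(g),\phi\ra=\frac12\la Kg,A\phi\ra$. Then \eqref{smol} reads $\partial_tc_t=Q(c_t\otimes c_t)$. We take $c_0=\one_{\{m=1\}}$. Since $K(m,m')\le C(m+m')$, there is a unique mass-conserving solution, and all its moments are bounded on bounded time intervals \cite{BallCarr,Norris99}. The linearized operator and its adjoint are
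\[
\cL_t\phi(m)=\sum_{m'}K(m,m')c_t(m')(A\phi)(m,m'),\qquad \cL_t^*u=Q(c_t\otimes u+u\otimes c_t).
\]

\begin{definition}\label{D:corr}
For $k\in\R^3$, let $G_t(k,m,m')$ solve
\begin{equation}\label{eqG}
\partial_tG_t=(\cL_t^*\otimes I+I\otimes\cL_t^*)G_t-(a+a')|k|^2G_t-K\,c_t\otimes c_t,\qquad G_0=0.
\end{equation}
Set
\begin{equation}\label{eqgamma}
\gamma_t(m,m')=\int_{\R^3}\Big[G_t(k,m,m')+\frac{K(m,m')c_t(m)c_t(m')}{(a+a')|k|^2}\Big]\frac{dk}{(2\pi)^3}.
\end{equation}
The correction $c^1$ is the solution of
\begin{equation}\label{eqc1}
\partial_tc^1_t=\cL_t^*c^1_t+Q(\gamma_t),\qquad c^1_0=0.
\end{equation}
\end{definition}

The linear equations are understood through Duhamel's formula. Appendix \ref{S:app} constructs the propagators and shows that the integrals converge. One should think of $\e G_t$ as the Fourier transform of the pair correlation. The inverse transform of $G_t$ behaves like $-(r+r')c_t(m)c_t(m')/|y|+\gamma_t(m,m')$ near $y=0$.

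\subsection{The system of spheres}
Let $\e>0$ and $\T=(\R/L\mathbb Z)^3$. Initially, spheres of mass $1$, called \emph{monomers}, are centred at the points of a Poisson process of intensity $1/\e$ on $\T$. They are numbered in a uniformly random order.

A sphere of mass $m$ has radius $\e r(m)$. Between mergers, the centres are independent Brownian motions with generators $a(m)\Delta$. Two spheres which touch or overlap are replaced at once by one sphere. It has the sum of their masses and is centred at their centre of mass, taken along a shortest segment.

The new sphere may overlap others. Mergers are then performed one at a time, in an order fixed by the numbering, until no overlap is left; the same is done at time $0$. The intermediate configurations are called \emph{stages}. There are finitely many mergers, so the process is well defined. We set
\[
c^\e_t(m)=\e L^{-3}\,\E\big[\text{number of spheres of mass $m$ at time $t$}\big].
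\]

These are the kinetic units. Indeed, consider monomers of radius $R$, diffusivity $D_1$ and number density $n_0$. Put $\e=(n_0R^3)^{1/2}$, and take $R/\e$ and $1/(n_0RD_1)$ as units of length and time. One obtains the system above, and its initial volume fraction is $\varphi=\frac{4\pi}3\e^2$.

\section{Results}\label{S:res}

\begin{theorem}\label{T:main}
Assume \eqref{hyp} and let $T>0$. There is a constant $C$, depending only on $\alpha$, $\beta$ and $T$, such that for all $\e\in(0,1/3]$ and all $L\ge\log(1/\e)$,
\[
\sup_{t\in[0,T]}\ \sum_{m\ge1}m\,\big|c^\e_t(m)-c_t(m)-\e\,c^1_t(m)\big|\le C\,\e^{1+1/100}.
\]
\end{theorem}

There is no upper bound on $L$. One may thus let $L\to\infty$ at fixed volume fraction, and the estimate passes to every limit point.

\begin{corollary}\label{C:expl}
Let $N^\e_t$, $N_t$ and $N^1_t$ be the sums over $m$ of $c^\e_t$, $c_t$ and $c^1_t$.
\begin{itemize}
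\item Under \eqref{hyp}, $N^1_t=-8\sqrt{8\pi t}+O(t^{3/2})$ as $t\to0$. In particular, for every small fixed $t>0$, the difference $N^\e_t-N_t$ has exact order $\e$.
\item If $\alpha=\beta=0$, then, with $\tau=8\pi t$ and uniformly for $t\le T$ and $L\ge\log(1/\e)$,
\[
N^\e_t=\frac1{1+\tau}-\frac{\e}{(1+\tau)^2}\Big[\frac{64}3\sqrt\tau-12\arctan\sqrt\tau-\frac{4\sqrt\tau}{3(1+\tau)}\Big]+O(\e^{1+1/100}).
\]
\end{itemize}
\end{corollary}

The first point is the effect of the transient term in Smoluchowski's formula for the flux to an isolated sphere \cite{Smol}. At later times $c^1$ contains the many-body screening, through the operators $\cL^*_t$ in \eqref{eqG}. We have not tried to optimize the exponent $1/100$, and we obtain no information on times growing with $1/\e$.

\section{A priori estimates}\label{S:apriori}

\subsection{Conventions}
We fix $T$. By conservation of mass, it suffices to prove the theorem for small $\e$. We set
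\[
\lambda=\log(1/\e),\quad M=\lfloor\e^{-\eta}\rfloor,\quad h=\e^{1/10},\quad \bar h=2Mh,\quad D=h^{3/4},\quad v_0=\e^2/M,\quad \sigma=\e^{3/4}.
\]
We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le M^\kappa Y$ for small $\e$, where $\kappa$ is a numerical constant independent of $\eta$. Only finitely many such constants occur. We choose $\eta>0$ so that $M^\kappa\le\e^{-1/1000}$ for all of them.

A quantity is \emph{negligible} if it is $O(\e^p)$ for every $p$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. All estimates are uniform in $L\ge\lambda$ and in the points, times and masses involved.

We use three elementary bounds on the heat kernel, valid on $\R^3$ and hence on $\T$:
\begin{align}
&v\mapsto v^{3/2}p_v(y)\ \text{ is non-decreasing};\label{G1}\\
&|\nabla^kp_v(y+e)|\prec v^{-k/2}p_w(y)\quad\text{if } k\le2,\ 4v\le w\prec v,\ |e|^2\le w;\label{G2}\\
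&p_v(x-z)p_v(x'-z)\le Cp_{2v}(x-z)p_{4v}(x-x').\label{G3}
\end{align}

A sphere is \emph{small} if its mass is at most $M$; then $1/M\le a\le1$ and $1\le r\le M$. We only consider mergers whose lighter sphere is small, and the centre of that sphere is the \emph{location} of the merger. A merger is \emph{regular} if it occurs at a positive time and both spheres existed just before. They are then exactly in contact. A merger is \emph{bad} if it is irregular, or if the centre of a third small sphere is within $2\sigma$ of its location.

\subsection{Labels and shadows}
It is convenient to start the Poisson configuration at time $-1$ and to let it diffuse without mergers until time $0$. The configuration at time $0-$ is then the required Poisson process.

Each sphere carries as its \emph{label} the number of one of its monomers. At a merger the heavier sphere passes on its label, ties being broken by the numbering. The \emph{shadow} $Y_i$ of monomer $i$ starts from its initial position and follows the continuous part of the motion of the sphere containing $i$. It is a continuous martingale, and its diffusivity $a_i(s)\le1$ is non-increasing in time.

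When a sphere of mass $m$ merges with one of mass $m'$, its centre moves by at most $\e(r+r')m'/(m+m')\le2\e\int_m^{m+m'}x^{\beta-1}dx$. So if $i$ belongs to a sphere of mass $m$ and centre $X$, then
\begin{equation}\label{offset}
|Y_i-X|\le\min\big(6\e m^{1/3},\,2\e m^\beta\log m\big).
\end{equation}

\begin{lemma}\label{L:dom}
Condition on the configuration at time $-1$. Consider finitely many distinct pairs $(i_l,t_l)$, called observations, and numbers $0<\underline a_l\le\bar a_l$. Let $t_l^-$ be the time of the previous observation of monomer $i_l$, or $-1$ if there is none. Let $E$ be the event that
\begin{enumerate}[(i)]
\item $a_{i_l}(s)\in[\underline a_l,\bar a_l]$ for all $l$ and all $s\in[t_l^-,t_l]$;
\item whenever $i_l\ne i_{l'}$, these monomers are in different spheres at time $t_l\wedge t_{l'}$.
\end{enumerate}
On $E$, the vector $(Y_{i_l}(t_l))_l$ has a density bounded by
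\[
\prod_l(\bar a_l/\underline a_l)^{3/2}\,p_{\bar a_l(t_l-t_l^-)}(y_l-y_l^-),
\]
where $y_l^-$ is the previously observed, or initial, position of $i_l$.
\end{lemma}

\begin{proof}
It suffices to bound $\E[\one_E\prod_lF_l(Y_{i_l}(t_l))]$ for smooth $F_l\ge0$. Put $H_l=F_l$ if $l$ is the last observation of its monomer. Otherwise, if $n$ is the next one, put
\[
H_l=F_l\,(\bar a_n/\underline a_n)^{3/2}P_{\bar a_n(t_n-t_l)}H_n .
\]
Let $U_i(s)$ be the product of the values $F_l(Y_i(t_l))$ already observed for monomer $i$. If $i$ has a next observation $l$, multiply this product by
\[
(a_i(s)/\underline a_l)^{3/2}\,P_{a_i(s)(t_l-s)}H_l(Y_i(s)).
\]
Let $U=\prod_iU_i$, set to zero as soon as (i) fails, or two monomers which are both still to be observed lie in the same sphere.

Between mergers and observations, each $U_i$ is a martingale, and those which are not constant are driven by independent Brownian motions. All jumps of $U$ are non-positive, by \eqref{G1} and because $a_i$ is non-increasing. Thus $U$ is a bounded supermartingale. On $E$ its final value is $\prod_lF_l(Y_{i_l}(t_l))$. By \eqref{G1}, $U(-1)$ is at most the integral of $\prod_lF_l$ against the stated bound.
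\end{proof}

When we sum this bound over distinct monomers, Mecke's formula replaces each initial position by an integration against $dx/\e$.

\begin{lemma}\label{L:basic}
The following hold on the time interval $[-1,T]$.
\begin{enumerate}[(a)]
\item W.o.p., for all $|x|\le\e^{-3}$ and $R\ge1$, at most $\e^{-3/2}R^3$ shadows visit $B(x,R)$.
\item W.o.p., all shadows visiting $B(0,\e^{-3})$ satisfy $|Y_i(t)-Y_i(s)|\le\lambda(|t-s|+\e^4)^{1/2}$ for all $s,t$.
\item The number of shadows visiting a given unit ball has $L^p$ norm at most $C_p/\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The increments of a shadow have Gaussian tails, since $a_i\le1$. By a union bound, w.o.p.\ each shadow stays within $\log(\e^{-1}+|y|)$ of its starting point $y$. Point (a) then follows from tail bounds for the Poisson law. Point (b) follows from a union bound over shadows and over a grid of times. For (c), apply Minkowski's inequality conditionally on the initial positions.
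\end{proof}

\subsection{The largest sphere}

\begin{proposition}\label{P:mass}
W.o.p., no monomer whose shadow visits $B(0,2\e^{-2})$ belongs to a sphere of mass larger than $M$ up to time $T$.
\end{proposition}

\begin{proof}
We work on the events of Lemma \ref{L:basic}. Suppose that such a monomer is, at time $T$, in a sphere of mass $m>M$. By \eqref{offset} and (a), $m\le\e^{-3/2}(1+12\e m^{1/3})^3$, so $m\le C\e^{-3/2}$. Hence the label $i$ of this sphere started in $B(0,4\e^{-2})$.

Follow the sphere labelled $i$ until its mass first exceeds $M$. At each merger it absorbs a partner which is not heavier, so its mass at most doubles. Fix an integer $k$. For each $l\le k$, the partners absorbed while its mass lies in $(4^{-l}M,4^{1-l}M]$ have total mass at least $4^{-l}M$. There are therefore at least $c_kM^k$ tuples $(j_1,\dots,j_k)$ of monomers taken from $k$ different partners, with $c_k>0$.

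Put $\delta=\e M^\beta$. By \eqref{offset} and (b), $|Y_{j_l}-Y_i|\le C\lambda\delta$ during the time $\delta^2$ which precedes the absorption of $j_l$. Let $Z$ be the sum, over $i$ starting in $B(0,4\e^{-2})$ and over distinct $j_1,\dots,j_k$, of the Lebesgue measure of the set of $(t_1,\dots,t_k)\in[-1,T]^k$ with the following properties:
\begin{itemize}
\item[-] for each $l$, the monomers $i$ and $j_l$ are in small spheres at time $t_l$, and $|Y_{j_l}(t_l)-Y_i(t_l)|\le C\lambda\delta$;
\item[-] the observations $(i,t_l)$, $(j_l,t_l)$, $l\le k$, satisfy (ii) of Lemma \ref{L:dom}.
\end{itemize}
We have shown that $Z\ge c_kM^k\delta^{2k}$.

We now bound $\E Z$ with Lemma \ref{L:dom}. Each $j_l$ is observed once, with the range $[a(M),1]$, at the cost of a factor $M^{3\alpha/2}$. For $i$, order the times and specify the dyadic interval which contains $a_i$ at each of them. There are at most $(C\lambda)^k$ choices. For each choice the product of the $k$ factors $(\bar a/\underline a)^{3/2}$ telescopes, and is at most $C^kM^{3\alpha/2}$. Integrating first over the positions of the $j_l$ and then over those of $i$, we get
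\[
\E Z\le C_k\,\e^{-7}M\,\big(\lambda\cdot M^{3\alpha/2}\cdot\lambda^3\delta^3/\e\big)^k .
\]
By Markov's inequality, our event has probability at most $C_k\e^{-7}M(\lambda^4M^{3\alpha/2+\beta-1})^k$. Since $k$ is arbitrary, this is negligible by \eqref{hyp}.
\end{proof}

\subsection{Counting encounters}

\begin{lemma}\label{L:count}
W.o.p., the following hold for all balls $B$ of radius $\ell\in[\e^{1/3},1]$ centred in $B(0,\e^{-2})$, at all times in $[0,T]$ and all stages, including time $0-$. Only small spheres are counted.
\begin{enumerate}[(i)]
\item The number of centres in $B$ is $\prec\ell^3/\e$.
\item The number of mergers located in $B$ during a time interval $J$ is $\prec1+|J|\ell^3/\e$.
\item Let $n_t(s)$ be the number of pairs of centres at distance at most $s$, one of which is in $B$. Then $n_t(\sigma)\prec1$, and $\int_0^Tn_t(s)\,dt\prec\e^{-2}s^3$ for $s\in[\e,\e^{1/3}]$.
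\item The number of bad mergers located in $B$ is $\prec1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a label \emph{active} while it is carried by a small sphere. An active label was active at all earlier times, and by \eqref{offset} its shadow is within $O_\prec(\e)$ of the centre. Observations of active labels satisfy the conditions of Lemma \ref{L:dom} with the range $[1/M,1]$.

At a fixed time, the $p$-th factorial moment of the number of active shadows in a ball of radius $2\ell$ is thus at most $(CM^{3/2}\ell^3/\e)^p$. Point (i) follows from Markov's inequality, a union bound over grids and Lemma \ref{L:basic}(b).

Now let $k\in\{2,3\}$, $s\in[\e,2\e^{1/3}]$, $J\subset[-1,T]$, and let $B$ have radius $\ell\in[\e^{1/3},3]$. Let $Z_k$ be the integral over $J$ of the number of $k$-tuples of distinct active labels such that the first shadow is in $B$ and the others are within $s$ of it. We claim that w.o.p.
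\begin{equation}\label{Zk}
Z_k\prec s^2+|J|\,\ell^3\e^{-k}s^{3k-3}.
\end{equation}
Write $\E Z_k^p$ as $p!$ times an integral over $t_1<\dots<t_p$ of a sum over $p$ tuples. By Lemma \ref{L:dom}, it is at most $M^{5p}$ times the same quantity for a Poisson system of independent Brownian motions. Integrate out the last tuple and its time, according to the number of its labels which occur in earlier tuples.
\begin{itemize}
\item[-] If there is none, we get at most $C|J|\ell^3\e^{-k}s^{3k-3}$.
\item[-] If there is one, we get at most $C_p|J|(s^3/\e)^{k-1}$. This is no larger, up to the constant, since $\ell^3\ge\e$.
\item[-] If there are two or more, we get at most $C_ps^2$. Indeed $\int_0^{T+1}\min(1,s^3\|p_u\|_\infty)\,du\le Cs^2$, and each new label contributes $Cs^3/\e\le C$.
\end{itemize}
By induction, $\|Z_k\|_p$ is at most $C_pM^5$ times the right side of \eqref{Zk}. The claim follows from Markov's inequality. By monotonicity and a union bound, it holds simultaneously for all the balls, radii and intervals concerned.

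The integral bound in (iii) is \eqref{Zk} with $k=2$. For the other bounds, note that shadows which are $O_\prec(s)$ apart at some time were $O_\prec(s)$ apart during the preceding time $s^2$.

Distinct mergers involve distinct pairs of labels. So \eqref{Zk} with $k=2$ and $s=O_\prec(\e)$, divided by $\e^2$, gives (ii). In the same way $n_t(\sigma)\prec1+\e^{-2}\sigma^3\prec1$.

Finally, a bad merger at a positive time yields three labels, active just before, whose shadows are $O_\prec(\sigma)$ apart. If the merger is irregular, the third label is the one which disappeared when one of the two spheres was created. A triple serves for at most three mergers, and the number of triples is $\prec1+\e^{-3}\sigma^4\prec1$. Mergers at time $0$ are covered by (ii).
\end{proof}

\section{A local law of large numbers}\label{S:lln}

From now on masses range in $\{1,\dots,M\}$, and functions vanish for larger masses. Since $c$ has moments of all orders, restricting the sums in $Q$ and $\cL_s$ to such masses changes them by negligible amounts. We do so without further mention. We write $\xi=(x,m)$ and
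\[
\mu_t=\e\sum_{\text{small spheres}}\delta_{\xi_i(t)},\qquad \nu_t=\mu_t-c_t,
\]
where $c_t$ is identified with the measure $c_t(m)\,dx$.

Let $S_{s,u}$ be the propagator of the backward equation $(\partial_s+a\Delta+\cL_s)\phi=0$ on these masses. By Lemma \ref{L:hist}, with $\tau=u-s$:
\begin{itemize}
\item[(S1)] $S_{s,u}$ is a signed mixture, of total weight $\prec1$, of changes of mass composed with operators $P_v$, $v\in[\tau/M,\tau]$;
\item[(S2)] $S_{s,u}-P_{a(m)\tau}$ is a mixture of the same kind, of total weight $\prec\tau$.
\end{itemize}

The kernel $K$ enters through the following computation. Let $|x-x'|=\e(r+r')$. A product of two Gaussians is a Gaussian, so that
\begin{equation}\label{contact}
\e K\int p_{v_0+a\tau}(x-z)\,p_{v_0+a'\tau}(x'-z)f(z)\,dz=w(\tau)\,P_bf(z_*),
\end{equation}
where $z_*\in[x,x']$, $\frac12(v_0+\tau/M)\le b\le v_0+\tau$, and $w(\tau)=\e Kp_{2v_0+(a+a')\tau}(x-x')$. This is exact on $\R^3$. On $\T$, for $\tau\le T$, the other periodic images have negligible weight because $L\ge\lambda$. Since $\int_0^\infty p_v(y)\,dv=1/(4\pi|y|)$ on $\R^3$, the definition of $K$ gives
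\begin{equation}\label{w}
w(\tau)\prec\e(\e^2+\tau)^{-3/2},\qquad\int_0^\infty w(\tau)\,d\tau=1+\text{negligible}.
\end{equation}

\begin{lemma}\label{L:coll}
Let $|x_0|\le2/\e$, $t\le T$, $v\in\{h,1\}$ and $g_s=p_{4(v+t-s)}(\cdot-x_0)$. Let $\psi_s(z,m,m')$ be deterministic and symmetric in the masses, with
\[
\psi_s\prec g_s,\qquad\nabla\psi_s\prec h^{-1/2}g_s,\qquad\partial_s\psi_s\prec(h+t-s)^{-1}g_s.
\]
Put $\tilde\mu_s(\cdot,m)=P_{v_0+a(m)\bar h}\,\mu_s(\cdot,m)$. Then w.o.p.
\[
\e\sum_{\text{mergers in }[0,t]}\psi_s(x,m,m')=\frac12\int_0^t\!\!\int_\T\sum_{m,m'}K\psi_s(z,m,m')\,\tilde\mu_s(z,m)\tilde\mu_s(z,m')\,dz\,ds+O_\prec(h),
\]
where $s$, $x$ and $m,m'$ are the time, the location and the masses of the merger.
\end{lemma}

\begin{proof}
We apply It\^o's formula to $\mathcal C_s=\e^2\sum_{i<j}H_s(\xi_i,\xi_j)$, where
\[
H_s(\xi,\xi')=K\int_0^{\bar h}\!\!\int_\T p_{v_0+a\tau}(x-z)\,p_{v_0+a'\tau}(x'-z)\,\psi_s(z,m,m')\,dz\,d\tau.
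\]
Let $\bar g_s=p_{C(v+t-s+\bar h)}(\cdot-x_0)$, where $C$ may increase from line to line. Let $\omega_l(y)=(\e+|y|)^{-1-l}e^{-|y|^2/(C\bar h)}$. By \eqref{G1}--\eqref{G3},
\[
H_s\prec\omega_0(x-x')\bar g_s(x),\quad\nabla_xH_s\prec\omega_1(x-x')\bar g_s(x),\quad\partial_sH_s\prec\frac{\omega_0(x-x')\bar g_s(x)}{h+t-s}.
\]
By Lemma \ref{L:basic}(a), spheres farther than $\lambda^2$ from $x_0$ contribute negligibly to all the sums below. We may thus use Proposition \ref{P:mass} and Lemma \ref{L:count} throughout. Points (i) and (ii) of that lemma give $\e\sum_i\bar g_s(x_i)\prec1$ and $\e\sum_{\text{mergers}}\bar g_s(x)\prec1$. Splitting at the distances $\sigma$ and $\e^{1/3}$, they also give
\begin{equation}\label{field}
\e\sum_k\omega_0(x-x_k)\prec h+\#\{k:|x-x_k|\le\sigma\}\prec1 .
\end{equation}
Note finally that the suprema of $\bar g_s$ over unit cubes have sum $\prec h^{-3/2}$.

\step{Boundary terms and drift.}
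By \eqref{field} and (iii), $\mathcal C_s\prec h+\e h^{-3/2}\prec h$ for all $s$, including $s=0-$. In the same way, the term containing $\partial_sH_s$ is $\prec h\int_0^t(h+t-s)^{-1}ds\prec h$.

Next, $(a\Delta_x+a'\Delta_{x'})H_s$ is the difference between the values at $\tau=\bar h$ and at $\tau=0$ of the $\tau$-integrand. The value at $\tau=0$ is negligible, since distinct centres are at least $2\e$ apart for almost every time. The value at $\tau=\bar h$ gives the integral in the statement, up to the diagonal terms $i=j$, which are $\prec\e h^{-3/2}$.

\step{Jumps.}
At a merger which is not bad, the term of the merging pair disappears. By \eqref{contact} and \eqref{w}, it equals $\e\psi_s(x,m,m')+O_\prec(\e^2h^{-1/2}\bar g_s(x))$. By \eqref{field}, the terms involving a third sphere change by $O_\prec(\e h\,\bar g_s(x))$. The sum of these errors is $\prec h$.

A bad merger changes $\mathcal C$ by $O_\prec(\e\bar g_s(x))$. By (iv), the bad mergers contribute $O_\prec(\e h^{-3/2})$ to $\mathcal C$ and to the sum in the statement.

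\step{Martingale.}
Its bracket is $\prec\e^2\int_0^t\sum_i\bar g_s(x_i)^2\big(\e\sum_{j\ne i}\omega_1(x_i-x_j)\big)^2ds$. The centres farther than $\e^{1/3}$ from $x_i$ contribute $O_\prec(1)$ to the inner sum, and the number of the others is $\prec1$. By (iii), the bracket is therefore
\[
\prec h^{-3}\Big(\e+\e^4\sum_{\e\le s\le\e^{1/3},\ s\text{ dyadic}}s^{-4}\e^{-2}s^3\Big)\prec\e h^{-3}.
\]
By the exponential martingale inequality, the martingale is $\prec\e^{1/2}h^{-3/2}\le h$ w.o.p.
\end{proof}

\begin{proposition}\label{P:lln}
W.o.p., $|P_h\nu_t(x,m)|\le D$ for all $|x|\le1/\e$, $m\le M$ and $t\le T$, at all stages. Moreover, for every symmetric $f$ with $|f|\le1$ and every $t\le T$,
\begin{equation}\label{rate}
\e L^{-3}\,\E\sum_{\text{mergers in }[0,t]}f(m,m')=\frac12\int_0^t\la Kc_s\otimes c_s,f\ra\,ds+O_\prec(D).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$, $|x_0|\le2/\e$ and $m_0$, and let $\phi_s=S_{s,t}\big(p_h(\cdot-x_0)\one_{\{m_0\}}\big)$. By (S1) and \eqref{G2}, with $v=h$, we have $\nabla^k\phi_s\prec(h+t-s)^{-k/2}g_s$ for $k\le2$. Hence $\psi_s=A\phi_s$ satisfies the assumptions of Lemma \ref{L:coll}. It\^o's formula gives, w.o.p.,
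\begin{multline*}
P_h\nu_t(x_0,m_0)=\la\nu_{0-},\phi_0\ra+\mathcal M_t-\int_0^t\big(\la\nu_s,\cL_s\phi_s\ra+\la Q(c_s\otimes c_s),\phi_s\ra\big)ds\\
+\e\sum_{\text{mergers}}A\phi_s(x,m,m')+O_\prec(\e h^{-1/2}).
\end{multline*}
The last term accounts for the distances between the three centres involved in a merger. The first term is a centred Poisson integral, and $\mathcal M$ is a continuous martingale with bracket $\prec\e h^{-3}$. Both are $\prec h$ w.o.p.

We use Lemma \ref{L:coll} and write $\tilde\mu=c+\tilde\nu$. The term in $c\otimes c$ cancels the term in $Q$. The linear term is $\la\tilde\nu_s,\cL_s\phi_s\ra$. It differs from $\la\nu_s,\cL_s\phi_s\ra$ by $O_\prec(h/(h+t-s))$, by the bound on $\Delta\phi_s$ and Lemma \ref{L:count}(i). For the quadratic term, note that $\tilde\nu$ is a Gaussian average of $P_h\nu$, because $a(m)\bar h\ge h$. Therefore, w.o.p.,
\begin{equation}\label{boot}
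P_h\nu_t(x_0,m_0)\prec h+\sup\big\{|P_h\nu_s(x,m)|^2:\ s<t,\ |x-x_0|\le\lambda^2-1,\ m\le M\big\}.
\end{equation}
This holds simultaneously for all $m_0$, all $x_0$ in a grid of mesh $\e$, and all times $t_n=n\e^{1/2}\wedge T$.

By Lemmas \ref{L:basic} and \ref{L:count}, $P_h\nu$ varies by $O_\prec(\e^{1/4}h^{-1/2})$ within a cell of this space-time grid, all stages included. Suppose that $|P_h\nu_s|\le D$ for $s\le t_n$ on $B(0,2/\e-n\lambda^2)$. Then $|P_h\nu_s|\le2D$ on the same ball up to time $t_{n+1}$. By \eqref{boot}, and since $M^\kappa(h+4D^2)\le D/2$, the bound $D$ holds up to time $t_{n+1}$ on $B(0,2/\e-(n+1)\lambda^2)$. The induction starts from \eqref{boot} at $t=0$, where the supremum is absent. There are $O(\e^{-1/2})$ steps, so the first claim follows.

For \eqref{rate}, apply Lemma \ref{L:coll} with $v=1$, $x_0=0$ and $\psi=p_1(z)f(m,m')$, and use the first claim. Then take expectations and use translation invariance. The exceptional event contributes negligibly, by Lemma \ref{L:basic}(c) and the Cauchy--Schwarz inequality.
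\end{proof}

\section{The expansion}\label{S:exp}

In the whole section we fix $t\le T$, a function $\phi$ with $|\phi(m)|\le m$, and $q=100$. We put $\phi_s=S_{s,t}\phi$, which does not depend on the position.

\subsection{Centred factorial measures}
For a configuration $\omega$ of small spheres at time $s$, define a signed measure in $k$ variables, called \emph{legs}, by
\[
\la W^k(\omega),u_1\otimes\dots\otimes u_k\ra=\sum_{I\subset\{1,\dots,k\}}\ \prod_{l\notin I}\la-c_s,u_l\ra\sum_{(i_l)_{l\in I}\text{ distinct}}\ \prod_{l\in I}\e\,u_l(\xi_{i_l}).
\]
Thus $W^k$ is $\nu^{\otimes k}$ with the diagonals removed. We write $W^k_s$ for its value at the current configuration. At a merger, $\omega^\circ$ denotes the configuration of the small spheres other than the two which merge.

\begin{lemma}\label{L:pair}
Let $k\le q$, $I\subset\{1,\dots,k\}$, $z_1,\dots,z_k\in\T$ and $m_1,\dots,m_k\le M$. Put
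\[
u^x=\bigotimes_{l=1}^kp_{v_l}(\cdot-x-z_l)\one_{\{m_l\}},\qquad v_l=v_0+h\one_{\{l\in I\}}.
\]
Then $\E|\la W^k_s,u^0\ra|\prec D^{|I|}$ for $s\in(0,T]$. For every interval $J\subset[0,T]$,
\[
\e L^{-3}\,\E\sum_{\text{mergers in }J}|\la W^k(\omega^\circ),u^x\ra|\prec D^{|I|}(|J|+\e^2),
\]
where $x$ is the location of the merger. The contribution of irregular mergers is $\prec\e^2$. That of mergers producing a mass larger than $M$ is negligible.
\end{lemma}

\begin{proof}
By translation invariance, we may drop $L^{-3}$ and sum over the mergers located in a unit cube at the origin. By Lemma \ref{L:basic}(c), the second moment of the sum is bounded by a power of $1/\e$. We may therefore work on the event where the conclusions of Section \ref{S:apriori} and Proposition \ref{P:lln} hold around the origin and around each $z_l$. On this event, no merger in the cube produces a mass larger than $M$.

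Expand $W^k$ in the legs outside $I$. Each such leg is occupied either by $-c_s$, which contributes at most $1$ in absolute value, or by a sphere. The remaining factor is $W^{|I|}$ of the configuration deprived of at most $q+2$ spheres. Let $\mu'$ be the corresponding empirical measure. By M\"obius inversion, this factor is a sum over the partitions of $I$ of products over blocks. A singleton $\{l\}$ contributes $\la\mu'-c_s,u_l\ra\prec D+\e h^{-3/2}\prec D$. A block $B$ of size $n\ge2$ contributes
\[
(-1)^{n-1}(n-1)!\,\e^{n-1}\Big\la\mu',\prod_{l\in B}u_l\Big\ra\prec(\e h^{-3/2})^{n-1}\le D^n.
\]
So the remaining factor is $\prec D^{|I|}$.

A sphere occupying a leg $l\notin I$ contributes $O_\prec(\e^{-2})$. Its contribution is negligible unless its centre is within $\e$ of $x+z_l$. Suppose that $n$ legs are occupied in this way. Together with the merging pair, this gives $n+2$ distinct active labels. The first shadow is near the cube. The positions of the $n+1$ others, relative to the first, are prescribed with precision $O_\prec(\e)$. This is so at the time of the merger, hence also during the preceding time $\e^2$. By Lemma \ref{L:dom}, the expected number of such tuples is
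\[
\prec\e^{-2}(|J|+\e^2)\,\e^{-1}(\e^3/\e)^{n+1}.
\]
Multiplying by $\e\cdot\e^{-2n}D^{|I|}$ gives the bound.

An irregular merger at a positive time provides one more label, as in the proof of Lemma \ref{L:count}. This label is not carried by a sphere of $\omega^\circ$, and it gives an additional factor $\e^3/\e$. For the mergers at time $0$, take $J=\{0\}$. The bound at a fixed time is proved in the same way, without the merging pair.
\end{proof}

This lemma suggests the following notion of size. Let $(R^\theta)$ be a family of kernels, indexed by some parameters $\theta$. We write $\sz R\prec Y$ if
\[
R^\theta=\sum_IP_h^IR_I^\theta,\qquad|R_I^\theta|\le\bar R_I,\qquad\sum_ID^{|I|}\,\|\bar R_I\|\prec Y.
\]
Here $P_h^I$ applies $P_h$ to the legs in $I$. The $\bar R_I$ are positive measures which do not depend on $\theta$, and $\|\cdot\|$ is the total mass. For kernels and majorants which are invariant under simultaneous translation of all the legs, $\|\cdot\|$ is the total mass divided by $L^3$.

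\subsection{The functional}
For a symmetric function $\Phi$ of $j-1$ legs, put
\[
(\cB\Phi)(\xi_1,\dots,\xi_j)=\sum_{i<l}K(m_i,m_l)\,\delta(x_i-x_l)\,(A\Phi)\big(x_i,m_i,m_l;(\xi_n)_{n\ne i,l}\big),
\]
where $A$ acts on the first leg. Define $\Phi_1(s)=\phi_s$ and, for $j\ge2$,
\begin{equation}\label{Phi}
\Phi_j(s)=\int_s^tS_{s,u}^{\otimes j}\,\cB\Phi_{j-1}(u)\,du\quad(s\le t),\qquad\Phi_j(s)=0\quad(s>t).
\end{equation}
These kernels are symmetric and translation invariant. Formally, they are the derivatives at $c_s$ of the flow of the coagulation-diffusion equation, tested against $\phi$.

Let $\bar\cB$ be obtained from $\cB$ by deleting the masses, $K$ and $A$. Put $\bar\Phi_1=1$ and $\bar\Phi_j=\int_0^TP_\tau^{\otimes j}\bar\cB\bar\Phi_{j-1}\,d\tau$. For $j\le q$ we have $\|\bar\Phi_j\|\le C$, and $\Phi_j(s)\prec\bar\Phi_j$ by (S1) and \eqref{G1}.

Write $\cB=\cB_{12}+\cB'$, where $\cB_{12}$ is the term $(i,l)=(1,2)$. Let $\pi_j(x_1-x_2)$ be the marginal of $\bar\Phi_j$ in the first two positions, with $\pi_1=0$. The marginal of $\bar\cB'\bar\Phi_j$ is a multiple of $\pi_j$, so $\pi_{j+1}\le C\int_0^TP_{2\tau}(\delta+\pi_j)\,d\tau$. By induction $\pi_j\le C\int_0^{2jT}p_v\,dv$, whence
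\begin{equation}\label{twolegs}
\|P_v\pi_j\|_\infty\le Cv^{-1/2}\qquad(0<v\le C).
\end{equation}

The functional is
\[
F(s)=L^{-3}\sum_{j=1}^q\frac1{j!}\big\la W^j_s,P_{v_0}^{\otimes j}\Phi_j(s)\big\ra .
\]
Its kernels are smooth in space and Lipschitz in time. We have $F(t)=L^{-3}\la\nu_t,\phi\ra$. Since the initial configuration is Poisson, $\E F(0-)=0$. The martingale in It\^o's formula for $F$ has mean zero, because the total number of monomers has moments of all orders.

\step{Drift.}
Write $\tilde\Phi_j=P_{v_0}^{\otimes j}\Phi_j$ and $Q_s=Q(c_s\otimes c_s)$, and let $\cL^{(1)}_s$ act on the first leg. Put
\[
T_j=\frac{1}{(j-1)!}\Big(\la W^j_s,\cL_s^{(1)}\tilde\Phi_j\ra+\la Q_s\otimes W^{j-1}_s,\tilde\Phi_j\ra\Big).
\]
By \eqref{Phi} and \eqref{smol}, the drift of the $j$-th term of $L^3F$ is
\[
-T_j-\frac{\one_{\{j\ge2\}}}{2(j-2)!}\big\la W^j_s,P_{v_0}^{\otimes j}\cB_{12}\Phi_{j-1}\big\ra .
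\]
In the last bracket, the part where legs $1$ and $2$ are both spheres is negligible, in expectation and per unit volume. Indeed their centres are at least $2\e$ apart, which gives a factor $e^{-M/C}$.

The rest of $W^j_s$ is $-c_s\otimes W^{j-1}_s$, plus the same term with the first two legs exchanged, plus $-c_s\otimes c_s\otimes W^{j-2}_s$. Integrating the legs occupied by $c_s$ turns $\cB_{12}$ into $\cL_s^{(1)}$ and into $2Q_s$, respectively. Hence the second term of the drift equals $T_{j-1}$. The sum over $j$ telescopes, and the drift of $F$ is $-L^{-3}T_q$, up to a negligible term.

\step{Jumps.}
Suppose that $\xi$ and $\xi'$ merge into $\xi''$ at time $s$. The jump of $F$ is
\[
\e L^{-3}\sum_{j=1}^q\frac1{(j-1)!}\big\la W^{j-1}(\omega^\circ),P_{v_0}^{\otimes(j-1)}R_j\big\ra,
\]
where
\begin{equation}\label{Rj}
R_j=\Phi_j[\xi'']-\Phi_j[\xi]-\Phi_j[\xi']-\e\,\one_{\{j<q\}}\Phi_{j+1}[\xi,\xi'].
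\end{equation}
The square brackets mean that $P_{v_0}$ is applied to the first leg, or to the first two legs, and that these legs are then fixed at the indicated values. The other $j-1$ legs are called \emph{free}.

We place the location of the merger at the origin and regard $R_j$ as a family indexed by $\theta=(s,\xi,\xi')$. By Lemma \ref{L:pair} and Fubini's theorem, the expected contribution of $R_j$ is $\prec\sz{R_j}$. For irregular mergers it is $\prec\e^2\sz{R_j}$. We shall see in \eqref{crude} that $\sz{R_j}\prec1$ in all cases, so mergers producing a mass larger than $M$ may be ignored. Thus
\begin{equation}\label{dec}
L^{-3}\,\E\la\nu_t,\phi\ra=A_1+A_2+A_3+A_4+\text{negligible},
\end{equation}
where
\begin{itemize}
\item[-] $A_1$ is the contribution of $R_1$ at regular mergers;
\item[-] $A_2$ is that of $R_2,\dots,R_{q-1}$ at regular mergers;
\item[-] $A_3$ is that of $R_1,\dots,R_{q-1}$ at irregular mergers;
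\item[-] $A_4$ is that of $R_q$ and of the drift.
\end{itemize}

\subsection{Estimates of the four terms}
The fixed legs lie within $\rho=2M\e$ of the origin. In \eqref{Phi}, put $\tau=u-s$ and $\tau^*=4(\tau+\rho^2)$. By (S1), \eqref{G1} and \eqref{G2}, we have the following bounds, in which the majorants do not depend on $\theta$.
\begin{itemize}
\item[-] On a fixed leg, the kernel of $\nabla^kP_{v_0}S_{s,u}$ is $\prec(\e^2+\tau)^{-k/2}p_{\tau^*}$ for $k\le2$.
\item[-] On a free leg, the kernel of $S_{s,u}$ is $\prec p_\tau$. If $\tau\ge\bar h$, then $S_{s,u}=P_hS'$, where the kernel of $S'$ is $\prec p_\tau$.
\end{itemize}
Consider an integral over $\tau$ with at least one free leg. If these bounds give the integrand a majorant of mass $f(\tau)$, then the integral has size
\begin{equation}\label{rule}
\prec\int_0^{\bar h}f(\tau)\,d\tau+D\int_{\bar h}^Tf(\tau)\,d\tau .
\end{equation}
With one fixed leg and $k$ derivatives on it, $f(\tau)=(\e^2+\tau)^{-k/2}$. Hence, for $j\ge2$,
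\begin{equation}\label{oneleg}
\sz{\Phi_j[\xi]}\prec D,\qquad\sz{\nabla_x\Phi_j[\xi]}\prec h^{1/2}.
\end{equation}
With two fixed legs, $f(\tau)=(\e^2+\tau)^{-1/2}$ for the part $\cB'$, by \eqref{twolegs}. For the part $\cB_{12}$, $f(\tau)=(\e^2+\tau)^{-3/2}$. In particular, for all mergers and all $j\le q$,
\begin{equation}\label{crude}
\sz{R_j}\prec1 .
\end{equation}

\step{Term $A_1$.}
Let $\Lambda_{s,u}$ and $\chi_s$ be defined by \eqref{Lambda} and \eqref{chi}, with masses restricted to $\{1,\dots,M\}$. The measure $\Lambda_{s,u}$ has total variation $\prec\tau$ and is carried by $[2\tau/M,2\tau]$. Up to negligible periodic images,
\[
\e\Phi_2[\xi,\xi']=A\phi_s\int_0^{t-s}w(\tau)\,d\tau+\e\int_s^t\!\!\int p_{2v_0+v}(x-x')\,\Lambda_{s,u}(dv)\,du .
\]
By \eqref{w}, up to a negligible term,
\[
R_1=A\phi_s\int_{t-s}^\infty w(\tau)\,d\tau-\e\int_s^t\!\!\int p_{2v_0+v}(x-x')\,\Lambda_{s,u}(dv)\,du .
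\]
In particular $R_1\prec\min(1,\e(t-s)^{-1/2})$. Next, $p_{2v_0+v}(x-x')-(4\pi v)^{-3/2}\prec v^{-3/2}\min(1,\e^2/v)$. Using this in both integrals gives
\begin{equation}\label{R1}
R_1=-\e\chi_s(m,m')+O_\prec\big(\e^2+\e^3(t-s)^{-3/2}\big).
\end{equation}

Let $h_1=h^{1/3}$. By Lemma \ref{L:pair} with $k=0$, the mergers in $[t-h_1,t]$ contribute $O_\prec(\e h_1^{1/2})$. The same bound holds for the integral of $\e\la Kc_s\otimes c_s,\chi_s\ra$ over that interval. For $s\le t-h_1$, we have $\chi_s=\chi_s'+O_\prec(h_1^{1/2})$, where
\[
\chi_s'=\int_{s+h_1}^t\big(S_{s,u}^{\otimes2}\cB\phi_u\big)(0,m;0,m')\,du-\frac{2KA\phi_s}{(4\pi(a+a'))^{3/2}h_1^{1/2}} .
\]
The integrand is $\prec\tau^{-3/2}$. By the backward equation, its derivative in $s$ is $\prec\tau^{-5/2}$. So $\chi'$ and $\partial_s\chi'$ are $\prec h_1^{-3/2}$.

We may therefore integrate \eqref{rate} against $\chi'$ by parts in time, with an error $O_\prec(Dh_1^{-3/2})=O_\prec(h^{1/4})$. The irregular mergers, which are counted in \eqref{rate}, change the result by $O_\prec(\e^2h_1^{-3/2})$. With \eqref{R1} and Lemma \ref{L:dual}, we obtain
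\begin{equation}\label{A1}
A_1=-\frac\e2\int_0^t\la Kc_s\otimes c_s,\chi_s\ra\,ds+O_\prec(\e h^{1/6})=\e\la c^1_t,\phi\ra+O_\prec(\e h^{1/6}).
\end{equation}

\step{Term $A_2$.}
We show that $\sz{R_j}\prec\e h^{1/4}$ for regular mergers and $2\le j<q$.

By \eqref{oneleg}, moving the three centres to the origin in the first three terms of \eqref{Rj} costs $\e h^{1/2}$. These terms become
\[
\Psi:=\Phi_j[(0,m+m')]-\Phi_j[(0,m)]-\Phi_j[(0,m')].
\]
We now simplify $\e\Phi_{j+1}[\xi,\xi']$, using \eqref{rule}.
\begin{itemize}
\item[-] The part $\cB'$ has size $\prec\e(h^{1/2}+D)$.
\item[-] In the part $\cB_{12}$, the times $\tau\ge\bar h$ have size $\prec\e Dh^{-1/2}=\e h^{1/4}$.
\item[-] For $\tau\le\bar h$, we replace $S_{s,u}$ by the heat semigroup on the two fixed legs. By (S2), this costs $\e\int_0^{\bar h}\tau(\e^2+\tau)^{-3/2}d\tau\prec\e h^{1/2}$.
\end{itemize}
By \eqref{contact}, what is left is
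\[
\int_0^{\bar h}w(\tau)\,\big(V_\tau(b,z_*,m+m')-V_\tau(b,z_*,m)-V_\tau(b,z_*,m')\big)\,d\tau .
\]
Here $V_\tau(b,z,m_1)$ is the kernel $(P_b\otimes S_{s,u}^{\otimes(j-1)})\Phi_j(u)$, with $u=s+\tau$ and with its first leg fixed at $(z,m_1)$.

We compare $V_\tau$ with $\Phi_j(s)$, for fixed $\tau$. By \eqref{Phi}, $\Phi_j(s)$ equals $S_{s,u}^{\otimes j}\Phi_j(u)$ plus an integral over a time interval of length at most $\tau$. Using (S2) on the first leg, we get
\[
\sz{\Phi_j[(0,m_1)]-V_\tau(v_0+a(m_1)\tau,0,m_1)}\prec\tau .
\]
Now insert \eqref{Phi} for $\Phi_j(u)$ into $V_\tau$. For $|z|\le\rho$ and $\frac12(v_0+\tau/M)\le b\le v_0+\tau$, the argument leading to \eqref{oneleg} gives
\[
\sz{\nabla_zV_\tau}\prec h^{1/2},\qquad\sz{\partial_bV_\tau}=\sz{\Delta_zV_\tau}\prec\int_0^T\frac{d\tau'}{\e^2+\tau'}\prec1 .
\]
Consequently $\sz{V_\tau(b,z_*,m_1)-\Phi_j[(0,m_1)]}\prec\tau+\e h^{1/2}$. Integrating against $w$, this gives an error $O_\prec(\e h^{1/2})$, by \eqref{w}.

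We have shown that $R_j=(1-\int_0^{\bar h}w)\Psi$, up to a family of size $\prec\e h^{1/4}$. The factor in front of $\Psi$ is $\prec\e h^{-1/2}$ by \eqref{w}, and $\sz\Psi\prec D$ by \eqref{oneleg}. This proves the claim, so that
\begin{equation}\label{A2}
A_2\prec\e h^{1/4}.
\end{equation}

\step{Term $A_3$.}
By \eqref{crude} and Lemma \ref{L:pair},
\begin{equation}\label{A3}
A_3\prec\e^2 .
\end{equation}

\step{Term $A_4$.}
Regard $\Phi_j$ as a translation invariant family indexed by $s$, with all its legs free. We claim that
\begin{equation}\label{top}
\sz{\Phi_j}\prec h^{(j-1)/4}\qquad(j\le q).
\end{equation}
This is clear for $j=1$. In \eqref{Phi}, the times $\tau\ge\bar h$ put a factor $P_h$ on every leg, so they have size $\prec D^j$.

For $\tau\le\bar h$, use the decomposition of $\Phi_{j-1}$. In each term, $\cB$ splits one leg into two. If this leg carries a factor $P_h$, we absorb that factor in the kernel and in its majorant, losing a factor $D^{-1}$. The factors $P_h$ on the other legs commute with this term of $\cB$ and with $S_{s,u}$. These times therefore have size $\prec\bar hD^{-1}\sz{\Phi_{j-1}}\prec h^{1/4}\sz{\Phi_{j-1}}$. Since $D^j\le h^{(j-1)/4}$, \eqref{top} follows by induction.

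Fixing the first leg near the origin, or integrating it against $Q_s$, loses at most another factor $D^{-1}$. Lemma \ref{L:pair} then gives
\begin{equation}\label{A4}
A_4\prec D^{-1}h^{(q-1)/4}=h^{24}\le\e^2 .
\end{equation}

\step{Conclusion.}
The sum $\sum_{m>M}m\,c_t(m)$ is negligible. So is $\sum_{m>M}m\,c^\e_t(m)$, by Proposition \ref{P:mass}, Lemma \ref{L:basic}(c) and translation invariance. The left side of \eqref{dec} is thus $\la c^\e_t-c_t,\phi\ra$, up to a negligible term. Gathering \eqref{A1}, \eqref{A2}, \eqref{A3} and \eqref{A4}, we find
\[
\la c^\e_t-c_t-\e c^1_t,\phi\ra\prec\e h^{1/6}=\e^{1+1/60}.
\]
This is uniform in $t\le T$, in $L\ge\lambda$ and in $\phi$ with $|\phi(m)|\le m$. Since $1/60-1/1000>1/100$, Theorem \ref{T:main} is proved. \qed

\section{Explicit values}\label{S:expl}

We prove Corollary \ref{C:expl}.

\subsection{Short times}
Take $\phi=1$ in Lemma \ref{L:dual}. With errors which are summable against polynomial weights, $c_s=\one_{\{m=1\}}+O(t)$. Moreover $A\phi_s(1,1)=-1+O(t)$ and $K(1,1)=16\pi$. The first term of \eqref{chi} contributes $O(t^{3/2})$. Hence
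\[
N^1_t=-\frac12\int_0^t\frac{2(16\pi)^2}{(8\pi)^{3/2}\sqrt{t-s}}\,ds+O(t^{3/2})=-8\sqrt{8\pi t}+O(t^{3/2}).
\]

\subsection{Constant kernel}
Here $K=16\pi$ and $N_t=1/(1+\tau)$, where $\tau=8\pi t$. Summation over the masses turns $\cL^*_t$ into multiplication by $-KN_t$. Denoting sums over the masses by a bar, \eqref{eqG} gives
\[
\bar G_t(k)=-K\int_0^tN_s^2\,(N_t/N_s)^4\,e^{-2|k|^2(t-s)}\,ds .
\]
The integral \eqref{eqgamma} is then a Hadamard finite part:
\[
\bar\gamma_t=-\frac2{(1+\tau)^4}\ \mathrm{f.p.}\!\int_0^\tau\frac{(1+\tau-u)^2}{u^{3/2}}\,du=\frac{4\tau^{-1/2}}{(1+\tau)^2}+\frac{8\tau^{1/2}}{(1+\tau)^3}-\frac{4\tau^{3/2}}{3(1+\tau)^4}.
\]
Equation \eqref{eqc1} becomes $\frac{d}{d\tau}\big[(1+\tau)^2N^1\big]=-(1+\tau)^2\bar\gamma$. Integrating in the variable $\sqrt\tau$ gives the stated formula. \qed

\appendix
\section{The linearized equation}\label{S:app}

In this appendix masses are unrestricted, unless stated otherwise. A \emph{history} from $(s,m)$ to time $u$ is a piecewise constant path $m(\cdot)$ in $\mathbb N$, started from $m$, with finitely many jumps. We give it a signed weight $\mathbf w$, the product of the following factors:
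\begin{itemize}
\item[-] $K(n,n')c_\zeta(n')\,d\zeta$ for a jump $n\to n+n'$ at time $\zeta$;
\item[-] $-K(n,n')c_\zeta(n')\,d\zeta$ for a jump $n\to n'$ at time $\zeta$ (the two kinds of jumps are distinguished);
\item[-] $\exp\big(-\int_s^u\sum_{n'}K(m(\zeta),n')c_\zeta(n')\,d\zeta\big)$.
\end{itemize}
Let $v=\int_s^ua(m(\zeta))\,d\zeta$ and $m^*=\max m(\cdot)$. Then $(u-s)/m^*\le v\le u-s$. The Dyson series of the backward equation $(\partial_s+a\Delta+\cL_s)\phi=0$ is
\[
S_{s,u}\phi(x,m)=\int P_v\phi(x,m(u))\,d\mathbf w .
\]
The propagator used in Sections \ref{S:lln} and \ref{S:exp} keeps only the histories with $m^*\le M$. Replacing $P_v$ by $e^{-v|k|^2}$ gives the propagator $S^k_{s,u}$ of the Fourier mode $k$.

\begin{lemma}\label{L:hist}
For every integer $p\ge0$ and $0\le s\le u\le T$,
\[
\int m(u)(m^*)^p\,d|\mathbf w|\le C_p\,m^{p+1}.
\]
If the integral is restricted to histories with at least one jump, it is at most $C_p(u-s)m^{p+2}$.
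\end{lemma}

\begin{proof}
Let $V(m,n)=mn^p$ for $n\ge m$. We have $K(m,m')\le Cmm'$ and
\[
V\big(m+m',n\vee(m+m')\big)-V(m,n)+V(m',n\vee m')\le C_p\,(m')^{p+1}n^p .
\]
Since $c$ has moments of all orders, the operator associated with the weights $|\mathbf w|$ maps $V$ to a function bounded above by $C_pV$. By induction on the maximal number of jumps, the partial sums of the series are bounded by $e^{C_p(u-s)}V$. This is the first claim. The second follows by decomposing at the first jump.
\end{proof}

Fix $t\le T$ and $\phi$ with $|\phi(m)|\le m$, and put $\phi_s=S_{s,t}\phi$. Then $|\phi_s(m)|\le Cm$ and $|\partial_s\phi_s(m)|\le Cm^2$. Take two histories, from $(s,m)$ and from $(s,m')$, and define a signed measure on $(0,\infty)$ by
\begin{equation}\label{Lambda}
\Lambda_{s,u}=\iint(KA\phi_u)\big(m_1(u),m_2(u)\big)\,\delta_{v_1+v_2}\,d\mathbf w_1\,d\mathbf w_2-(KA\phi_s)(m,m')\,\delta_{(a+a')(u-s)} .
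\end{equation}
The pair of histories without jumps cancels the last term up to $O(u-s)$. By Lemma \ref{L:hist}, $|\Lambda_{s,u}|$ therefore has mass at most $C(u-s)(m+m')^C$, and
\begin{equation}\label{Lbound}
\int v^{-3/2}\,|\Lambda_{s,u}|(dv)\le C(u-s)^{-1/2}(m+m')^C .
\end{equation}
We set
\begin{equation}\label{chi}
\chi_s(m,m')=\int_s^t\!\!\int\frac{\Lambda_{s,u}(dv)}{(4\pi v)^{3/2}}\,du-\frac{2(KA\phi_s)(m,m')}{(4\pi(a+a'))^{3/2}\sqrt{t-s}} .
\end{equation}

\begin{lemma}\label{L:dual}
The integral \eqref{eqgamma} converges absolutely, $\sum(m+m')^p|\gamma_t(m,m')|\le C_pt^{-1/2}$ for every $p$, and
\begin{equation}\label{dualf}
\la c^1_t,\phi\ra=-\frac12\int_0^t\la Kc_s\otimes c_s,\chi_s\ra\,ds .
\end{equation}
The right side changes by a negligible amount if only masses up to $M$ and histories with $m^*\le M$ are kept.
\end{lemma}

\begin{proof}
Duhamel's formula for \eqref{eqG} is
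\[
G_u(k)=-\int_0^u\big(S^k_{s,u}\otimes S^k_{s,u}\big)^*(Kc_s\otimes c_s)\,ds .
\]
Subtract $Kc_u\otimes c_u\,e^{-(a+a')(u-s)|k|^2}$ from the integrand. What remains is a mixture of the functions $e^{-v|k|^2}$, and their integrals against $dk/(2\pi)^3$ are $(4\pi v)^{-3/2}$. As in \eqref{Lbound}, the absolute integral of this mixture is at most $C_p(u-s)^{-1/2}$, after summation over the masses with any polynomial weight. The subtracted term, together with the second term of \eqref{eqgamma}, gives
\[
Kc_u\otimes c_u\,\frac{e^{-(a+a')u|k|^2}}{(a+a')|k|^2}.
\]
Since
\[
\int_{\R^3}\frac{e^{-(a+a')u|k|^2}}{(a+a')|k|^2}\frac{dk}{(2\pi)^3}=\frac2{(4\pi(a+a'))^{3/2}\sqrt u},
\]
the first two claims follow.

Next, Duhamel's formula for \eqref{eqc1} gives $\la c^1_t,\phi\ra=\frac12\int_0^t\la\gamma_u,KA\phi_u\ra\,du$. For fixed $k\ne0$, exchanging the integrals in $s$ and $u$ yields
\begin{multline*}
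\int_0^t\Big\la G_u(k)+\frac{Kc_u\otimes c_u}{(a+a')|k|^2},\,KA\phi_u\Big\ra du\\
=-\int_0^t\Big\la Kc_s\otimes c_s,\ \int_s^t\!\!\int e^{-v|k|^2}\Lambda_{s,u}(dv)\,du-KA\phi_s\,\frac{e^{-(a+a')(t-s)|k|^2}}{(a+a')|k|^2}\Big\ra ds .
\end{multline*}
Integrating in $k$ gives \eqref{dualf}.

Finally, on each discarded history we have $1\le(m^*/M)^p$. By Lemma \ref{L:hist}, the truncation changes $\phi_s(m)$ and $\partial_s\phi_s(m)$ by at most $C_pM^{-p}m^{p+2}$. The change in $\Lambda_{s,u}$ satisfies \eqref{Lbound} with an additional factor $C_pM^{-p}(m+m')^p$. Since $c$ has moments of all orders and $p$ is arbitrary, the last claim follows.
\end{proof}

\end{document}
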